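# Well-posedness of Locally Monotone SPDEs with Multiplicative Lévy Noises, and the Sharp Threshold for 2D Hydrodynamics type Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness of probabilistically strong solutions to variational SPDEs with Lévy noise, assuming hemicontinuity, two-sided local monotonicity, coercivity and growth only on balls of the state space. No compact embedding, higher moment of the jumps, or additional smallness of the gradient noise is needed, and the coefficients may be random. The theorem covers both locally monotone equations and equations with critical nonlinearities. For 2D hydrodynamics type systems it extends a theorem of Peng, Yang and Zhai. We also determine the exact range of their theorem: it holds if and only if the gradient Lipschitz constant $L_2$ is less than $2$. At $L_2=2$ uniqueness can fail even for a bounded noise coefficient.

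## 1. Introduction

For an SPDE with jumps, Itô's formula for the square of the norm involves only the second moment of the jump coefficient. Higher powers require higher moments and, for gradient noise, a stronger parabolicity condition. It is therefore natural to look for a well-posedness theory that uses the square alone.

Peng, Yang and Zhai [14] obtained such a result for the hydrodynamical systems of Chueshov and Millet [4]:
$$du+\mathcal Au\,dt+B(u,u)\,dt=f\,dt+\Psi(t,u)\,dW+\int_{\mathcal Z}G(t,u(t-),z)\,\tilde\eta(dz,dt).\tag{1.1}$$
Write $\Sigma=(\Psi,G)$ and $\|\Sigma\|_{\mathcal E}^2=\|\Psi\|_{\mathcal L_2}^2+\int|G|^2d\nu$. They assume

- (H1) $\|\Sigma(t,u)-\Sigma(t,v)\|_{\mathcal E}^2\le L_1|u-v|^2+L_2\|u-v\|^2$,
- (H2) $\|\Sigma(t,v)\|_{\mathcal E}^2\le L_3+L_4|v|^2+L_5\|v\|^2$,

with $L_2,L_5<2$, and suggest that well-posedness fails outside this range.

For general equations, the monotone theory [7, 10] has been extended in three directions.

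The first is local monotonicity, due to Liu and Röckner [13] and, with jumps, to Brzeźniak, Liu and Zhu [3]. For a drift $A$ one assumes
$$2\langle A(u)-A(v),u-v\rangle+\|\Sigma(u)-\Sigma(v)\|_{\mathcal E}^2\le(C+\rho(v))|u-v|^2,$$
where $\rho$ depends on only one of the two arguments. Polynomial growth in $|v|$ is handled by higher moments, which restricts the jumps and the gradient noise. Geiss and Gess [5, Section 3.2] note that the restriction on gradient noise disappears when there is no such growth.

The second, due to Röckner, Shang and Zhang [15] and extended to jumps by Kumar and Mohan [11], lets the factor depend on both arguments. It requires a compact embedding $V\subset H$, deterministic coefficients and small gradient noise.

The third is the critical variational setting of Agresti and Veraar [1], extended to Lévy noise by Bechtel, Germ and Veraar [2]. It needs neither compactness nor additional smallness. However, it assumes a Hilbert space $V$ and a quasilinear structure with Lipschitz estimates, and it excludes the $p$-Laplacian. The introduction of [2] asks for a theory that unifies these approaches.

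Theorem 2.1 provides such a theory for strong existence and uniqueness. Theorem 2.2 applies it to (1.1) and settles the question of sharpness raised in [14].

The difficulty is the following. The usual exponential weight [16, 13] must now depend on the approximation $u_n$ itself, so it does not commute with weak limits. We instead take weak limits of both the weight $w_n$ and the product $w_nu_n$, and show that $u_n$ converges strongly to their quotient. The comparison uses a stochastic version of the time regularization of Landes [12].

Section 2 states the results. Sections 3 and 4 contain the proofs.

## 2. Preliminaries and Main Results

Let $(\Omega,\mathcal F,\mathbb F,\mathbb P)$ satisfy the usual conditions. Let $W$ be a cylindrical $\mathbb F$-Wiener process on a separable Hilbert space $K$. Let $\eta$ be an $\mathbb F$-Poisson random measure with $\sigma$-finite intensity $\nu$ on $\mathcal Z$, and $\tilde\eta$ its compensated measure. The $\sigma$-field of $\mathcal Z$ is taken countably generated, which loses nothing for a given jointly measurable coefficient. We write $\mathcal I$ for the set of nonnegative predictable processes with a.s. locally integrable paths.

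Let $H$ be a separable Hilbert space with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $(V_i,\|\cdot\|_i)$, $1\le i\le m$, be separable reflexive Banach spaces, continuously embedded in $H$, such that $V=\bigcap_iV_i$ is dense in $H$. Fix $\alpha_i\in(1,\infty)$, with conjugate exponents $\alpha_i'$, and put
$$\|v\|_V=\sum_i\|v\|_i,\qquad N(v)=\sum_i\|v\|_i^{\alpha_i}.$$
The case $m=1$ is the usual Gelfand triple $V\subset H\subset V'$.

Set $\mathcal E=\mathcal L_2(K,H)\times L^2(\mathcal Z,\nu;H)$. For a predictable $\mathcal E$-valued process $g=(g^1,g^2)$, write
$$\int g\,dM=\int g^1dW+\iint g^2\,d\tilde\eta .$$
We study
$$du(t)=A(t,u(t))\,dt+\Sigma(t,u(t-))\,dM(t),\qquad u(0)=u_0.\tag{2.1}$$
Here $A$ and $\Sigma$ map $\mathbb R_+\times\Omega\times V$ into $V'$ and $\mathcal E$. They are measurable for the product of the predictable and Borel $\sigma$-fields, and are set to zero on $H\setminus V$. We usually omit $(t,\omega)$.

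**Condition 2.1.** A ball $\mathbb B=\{v\in H:|v-x|\le r\}$, with $x\in V$ and $r>0$, is called *admissible* if there are $C,\theta>0$ and $\varphi\in\mathcal I$, $\varphi\ge1$, with the following properties. For all $(t,\omega)$, all $u,v\in V\cap\mathbb B$, and all $h\in V$ with $|h|\le1$:

- (A1) (Hemicontinuity) $\lambda\mapsto\langle A(u+\lambda(v-u)),h\rangle$ is continuous on $[0,1]$.
- (A2) (Local monotonicity)
$$2\langle A(u)-A(v),u-v\rangle+\|\Sigma(u)-\Sigma(v)\|_{\mathcal E}^2\le C\big(\varphi+N(u)+N(v)\big)|u-v|^2.$$
- (A3) (Coercivity) $2\langle A(v),v-x\rangle+\|\Sigma(v)\|_{\mathcal E}^2\le\varphi-\theta N(v)$.
- (A4) (Growth) $|\langle A(v),h\rangle|\le C\big(\varphi+N(v)+N(h)\big)$.

The dependence of $C,\theta,\varphi$ on the ball is arbitrary.

**Definition 2.1.** Let $\tau$ be a bounded stopping time. A *solution on $[0,\tau]$* is an adapted càdlàg $H$-valued process $u$, stopped at $\tau$, such that a.s. $u(t)\in V$ for a.e. $t\le\tau$, $\int_0^\tau N(u)\,dt<\infty$, and the integrated form of (2.1) holds in $V'$ for all $t\le\tau$.

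Under our assumptions the integrals in this definition exist, by Lemma 3.1.

**Theorem 2.1.** *Let $u_0$ be any $\mathcal F_0$-measurable $H$-valued random variable.*

*(i) Suppose that every point of $H$ is interior to an admissible ball. Then there are a stopping time $\zeta>0$, bounded stopping times $\zeta_k\uparrow\zeta$, and a process $u$ on $[0,\zeta)$ that solves (2.1) on each $[0,\zeta_k]$. Every solution $u'$ on an interval $[0,\tau]$ satisfies $\tau<\zeta$ and $u'=u$ on $[0,\tau]$ a.s. Almost surely on $\{\zeta<\infty\}$, $u(t)$ has no limit in $H$ as $t\uparrow\zeta$.*

*(ii) Suppose that every ball centred at $0$ is admissible. Then $\sup_{t<\zeta}|u(t)|=\infty$ a.s. on $\{\zeta<\infty\}$. Suppose also that, for some $\varphi_1,\varphi_2\in\mathcal I$ and $\theta_0\ge0$,*
$$2\langle A(v),v\rangle+\|\Sigma(v)\|_{\mathcal E}^2\le\varphi_1+\varphi_2|v|^2-\theta_0N(v),\qquad v\in V.\tag{2.2}$$
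*Then $\zeta=\infty$ a.s. If initial values converge in probability, the solutions converge in probability in $H$, uniformly on bounded time intervals. If $\varphi_2$ is deterministic, then*
$$\mathbb E|u(t)|^2+\theta_0\mathbb E\int_0^tN(u)\,ds\le e^{\int_0^t\varphi_2ds}\Big(\mathbb E|u_0|^2+\mathbb E\int_0^t\varphi_1\,ds\Big).\tag{2.3}$$

**Remark 2.1 (Locally monotone equations).** For $m=1$, the usual bounds
$$\rho(v)+\|A(v)\|_{V'}^{\alpha'}\le C(\varphi+\|v\|^\alpha)(1+|v|^\beta)$$
turn one-sided or two-sided local monotonicity into (A2), and give (A4), on every ball. Thus the strong existence and uniqueness results of [3, 11, 13, 15] for (2.1) hold under the joint coercivity (2.2) with $\theta_0>0$, without compactness, higher moments or further smallness. We make no claim about the martingale solutions constructed in [11, 15] under weaker monotonicity.

**Remark 2.2 (Critical equations).** Let $m=1$, $\alpha_1=2$, let $V$ be a Hilbert space, and let $\|\cdot\|_{[s]}$ be the norm of $[V',V]_s$. The model nonlinearities of [2] satisfy
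$$\|F(u)-F(v)\|_{[a]}\le C\big(1+\|u\|_{[b]}^q+\|v\|_{[b]}^q\big)\|u-v\|_{[b]},$$
where $0\le a\le\frac12<b\le1$, $q>0$ and $(2b-1)(q+1)\le1+2a$. On bounded subsets of $H$, interpolation and Young's inequality give (A4) and
$$|\langle F(u)-F(v),u-v\rangle|\le\varepsilon\|u-v\|^2+C_\varepsilon(1+\|u\|^2+\|v\|^2)|u-v|^2.$$
The same bound holds for the squared increment of a noise nonlinearity that satisfies the hypothesis with $a=0$ and the $\mathcal E$-norm on the left.

With a coercive linear leading part, (A2) therefore holds on every ball with a spare term $-c\|u-v\|^2$. Fixing one argument at $x\in V$ then gives (A3) on a ball around $x$ whose radius depends only on a bound for $|x|$. Hence part (i) applies. Part (ii) applies when (2.2) holds with $\theta_0>0$.

**Remark 2.3 (An equation outside the earlier frameworks).** Consider the Ladyzhenskaya model on $\mathbb R^3$, with $p\ge5/2$ and $D$ the symmetric gradient:
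$$\langle A(v),h\rangle=-\int\nabla v:\nabla h-\int|Dv|^{p-2}Dv:Dh+\int v\otimes v:\nabla h.$$
Let $H$ be the space of divergence-free $L^2$ fields, $V_1=H\cap H^1$, $V_2=\{v\in H:\nabla v\in L^p\}$ and $(\alpha_1,\alpha_2)=(2,p)$. The Gagliardo–Nirenberg and Young inequalities give
$$\Big|\int v\otimes v:\nabla h\Big|\le\varepsilon\|\nabla v\|_{L^2}^2+C_\varepsilon\|\nabla h\|_{L^p}^{2p/(2p-3)}|v|^2,$$
and $2p/(2p-3)\le p$. Together with Korn's inequality, this shows that part (ii) gives a global solution for every noise satisfying (H1)–(H2) with $\|v\|=\|\nabla v\|_{L^2}$ and $L_2<2$.

We now return to (1.1). Here $\mathcal A$ is self-adjoint and positive definite on $H$, $V=\operatorname{dom}\mathcal A^{1/2}$, $\|v\|=|\mathcal A^{1/2}v|$ and $N(v)=\|v\|^2$. The assumption on $B$ is that of [14].

**Condition 2.2.** The map $B:V\times V\to V'$ is bilinear, and $\langle B(u,v),h\rangle=-\langle B(u,h),v\rangle$. There is a separable reflexive Banach space $Q$ with $V\subset Q\subset H$ such that
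$$|v|_Q^2\le C|v|\|v\|,\qquad|\langle B(u,v),h\rangle|\le C|u|_Q\|v\||h|_Q.$$

**Theorem 2.2.** *(i) Assume Condition 2.2, and let $f$ be predictable with $\|f\|_{V'}^2\in\mathcal I$. Suppose that for every $R$ there are $\ell_R<2$, $C_R$ and $\varphi_R\in\mathcal I$ such that, for $u,v\in V$ with $|u|,|v|\le R$,*
$$\begin{aligned}\|\Sigma(u)-\Sigma(v)\|_{\mathcal E}^2&\le\ell_R\|u-v\|^2+C_R(\varphi_R+\|u\|^2+\|v\|^2)|u-v|^2,\\ \|\Sigma(v)\|_{\mathcal E}^2&\le\varphi_R+\ell_R\|v\|^2.\end{aligned}\tag{2.4}$$
*Suppose also that, for some $\varphi\in\mathcal I$ and all $v\in V$,*
$$\|\Sigma(v)\|_{\mathcal E}^2+2\langle f,v\rangle\le\varphi(1+|v|^2)+2\|v\|^2.\tag{2.5}$$
*Then (1.1) has a unique global solution for every $\mathcal F_0$-measurable $u_0$. This applies in particular under (H1)–(H2) with $L_2<2$ and any $L_5$, and in that case (2.3) holds with $\theta_0>0$.*

*(ii) Let $T,L_3>0$. There are $H,\mathcal A,B$ satisfying Condition 2.2, nonrandom data $u_0\in V$ and $f\in C([0,T],H)$, and a nonrandom $\Sigma$ satisfying (H1)–(H2) with*
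$$L_2=2,\qquad L_1=L_4=L_5=0,$$
*such that, on a suitable stochastic basis, (1.1) has two solutions on $[0,T]$ with different laws. Both are bounded in $V$. One may take either $G=0$ or $\Psi=0$.*

**Remark 2.4.** Consequently, for given constants with $L_3>0$, the conclusion of the main theorem of [14] holds throughout its class of equations if and only if $L_2<2$. The example in (ii) belongs to that abstract class, but it is not the Navier–Stokes equation.

## 3. Proof of Theorem 2.1

**Notations.** Fix an orthonormal basis $(e_k)\subset V$ of $H$ whose span is dense in $V$. Put $H_n=\operatorname{span}(e_1,\dots,e_n)$ and $P_na=\sum_{k\le n}\langle a,e_k\rangle e_k$. No bound on $P_n$ in $V$ uniform in $n$ is used. As an integrand, a càdlàg process is identified with its left limit.

**Main ideas.**

*Step 1: Weighted limits.* We construct finite-dimensional approximations in one admissible ball and define a candidate $u$ as a quotient of weak limits. See Lemma 3.3 and (3.7).

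*Step 2: Energy estimation.* We compare the approximations with regularizations of $u$. After weighting, the remaining error is linear in the weakly convergent quantities. See Lemma 3.4 and Proposition 3.1.

*Step 3: Local existence.* We find a common time interval and identify the limit by Minty's argument. See Propositions 3.2 and 3.3.

*Step 4: Continuation.* Uniqueness and exhaustion give the maximal and global solutions.

We begin with two tools.

**Lemma 3.1.** *Let $\mathbb B$ be admissible, and put $\rho(v)=C_1(\varphi+N(v))$ with $C_1\ge1$ large enough. For every predictable $V\cap\mathbb B$-valued process $v$ there are predictable processes $a_0$ in $H$ and $a_i$ in $V_i'$ such that*
$$A(v)=\sum_{i=0}^ma_i,\qquad|a_0|+\sum_{i\ge1}\|a_i\|_{V_i'}^{\alpha_i'}+\|\Sigma(v)\|_{\mathcal E}^2\le\rho(v).\tag{3.1}$$
*In particular,*
$$|\langle A(v),h\rangle|\le\rho(v)|h|+\sum_i\rho(v)^{1/\alpha_i'}\|h\|_i,\qquad h\in V.\tag{3.2}$$

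*Proof.* Put $p=\varphi+N(v)$. If $p|h|\le1$ and $p^{1/\alpha_i'}\|h\|_i\le1$ for all $i$, then $N(ph)\le mp$. Applying (A4) to $ph$ gives $|\langle A(v),h\rangle|\le C(m+1)$. By the Hahn–Banach theorem in $H\times V_1\times\dots\times V_m$,
$$A(v)=pc_0+\sum_ip^{1/\alpha_i'}c_i,$$
with $(c_i)$ in a fixed ball of the dual space.

This ball is weakly compact and metrizable. The identity amounts to countably many equations that are predictable in $(t,\omega)$ and weakly continuous in $(c_i)$. The measurable selection theorem therefore gives a predictable choice. The bound on $\Sigma$ now follows from (A3). ∎

Under the assumption of Theorem 2.1(i), fix countably many admissible balls whose interiors cover $H$. A càdlàg path on a compact interval has relatively compact range, so it is covered by finitely many of them. Hence the drift of any solution has a splitting for which the left side of the inequality in (3.1) is a.s. integrable in time.

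**Lemma 3.2.** *Let $X$ be adapted and càdlàg in $H$, with $X\in V$ a.e. on $[0,\tau]$. Suppose that on this interval $X=X(0)+\int a\,dt+Z$, where $a=\sum_{i=0}^ma_i$, $Z=\int g\,dM$, and*
$$\int_0^\tau\Big(N(X)+|a_0|+\sum_{i\ge1}\|a_i\|_{V_i'}^{\alpha_i'}+\|g\|_{\mathcal E}^2\Big)dt<\infty\quad a.s.$$
*Then, for $t\le\tau$,*
$$|X(t)|^2=|X(0)|^2+2\int_0^t\langle a,X\rangle ds+2\int_0^t(X(s-),dZ(s))+[Z]_t.$$

Recall that $[Z]-\int\|g\|_{\mathcal E}^2dt$ is a local martingale. For $a_0=0$ the lemma is contained in [8]. We adapt the argument of [10] to include $a_0$.

*Proof.* By stopping, assume $\mathbb E\int_0^\tau(N(X)+\|g\|_{\mathcal E}^2)dt<\infty$. Consider grids $t_k=(k+s)\delta$. Averaging over $s\in(0,1)$ and using continuity of translations, we can choose $s=s(\delta)$ so that the left and right step approximations of $X1_{[0,\tau]}$ converge in each $L^{\alpha_i}(dt\,d\mathbb P;V_i)$ as $\delta\to0$.

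Fix $t$, work on $\{t<\tau\}$, and sum over the grid intervals contained in $[0,t]$. With $Y=X-Z$ and $X_k=X(t_k)$,
$$|X_{k+1}|^2-|X_k|^2=(X_k+X_{k+1},\Delta_kY)+2(X_k,\Delta_kZ)+|\Delta_kZ|^2+(\Delta_kY,\Delta_kZ).$$
Both $\sum(X_k,\Delta_kY)$ and $\sum(X_{k+1},\Delta_kY)$ tend in probability to $\int_0^t\langle a,X\rangle ds$. For $a_i$, $i\ge1$, this follows from the choice of grids. For $a_0$ it follows by dominated convergence, since $X$ is càdlàg. The next two sums converge to the stochastic integral and to $[Z]_t$.

Subtracting the first two limits gives $\sum|\Delta_kY|^2+\sum(\Delta_kY,\Delta_kZ)\to0$. Thus $\sum|\Delta_kY|^2$ is bounded in probability. Since $P_nY$ is continuous and of finite variation, $\sum(\Delta_kY,P_n\Delta_kZ)\to0$ for each $n$. Since $[(I-P_n)Z]_t\to0$, the Cauchy–Schwarz inequality gives $\sum(\Delta_kY,\Delta_kZ)\to0$.

Right-continuity yields the formula on $[0,\tau)$. Both sides have the same jump at $\tau$. ∎

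### Step 1: Weighted limits

Until the end of Step 3 we fix an admissible ball of radius $r$, translated to have centre $0$. We assume $|u_0|\le R_0<r$ and fix $R\in(R_0,r)$. Put
$$\tau_0=\inf\Big\{t:\int_0^t\varphi\,ds\ge1\Big\}\in(0,1].$$

Redefine $A$ and $\Sigma$ to be zero outside the ball. Then (3.1) and (3.2) hold on all of $V$. After enlarging $C_1$, we also have
$$2\langle A(u)-A(v),u-v\rangle+\|\Sigma(u)-\Sigma(v)\|_{\mathcal E}^2\le(\rho(u)+\rho(v))|u-v|^2\tag{3.3}$$
for $u\in V$ with $|u|\le R$ and **all** $v\in V$. Indeed, if $|v|>r$, then $|u-v|\ge r-R$, and by Lemma 3.1 the left side is at most $C(\varphi+N(u)+N(v))(1+|u-v|)$.

Let $\mu=1_{(0,\tau_0]}dt\,d\mathbb P$ on the predictable $\sigma$-field, and set
$$\mathbb V=\bigcap_iL^{\alpha_i}(\mu;V_i),\qquad\mathbb V^\sharp=L^1(\mu;H)+\sum_iL^{\alpha_i'}(\mu;V_i').$$
The space $\mathbb V$ is reflexive, and $A$ maps it into $\mathbb V^\sharp$.

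As in [9], we use Euler approximations. For a mesh $\delta$, put $\bar u_n(t)=u_n(k\delta)$ on $(k\delta,(k+1)\delta]$, and define recursively
$$u_n(t)=P_nu_0+\int_0^{t\wedge\tau_n}P_nA_n\,ds+\int_0^{t\wedge\tau_n}P_n\Sigma_n\,dM,\qquad\tau_n=\tau_0\wedge\inf\{t:|u_n(t)|\ge R\}.\tag{3.4}$$
Here $A_n=A(\bar u_n)$ and $\Sigma_n=\Sigma(\bar u_n)$. We also write $\rho_n=\rho(\bar u_n)$.

**Lemma 3.3.** *The meshes can be chosen so that the following hold.*

*(a) We have*
$$\sup_n\mathbb E\int_0^{\tau_n}(\rho_n+N(u_n))\,dt<\infty.\tag{3.5}$$

*(b) For every $v\in\mathbb V$ there are $r_n\ge0$ with $\mathbb E\int_0^{\tau_n}r_n\,dt\to0$ such that, a.e. on $(0,\tau_n]$,*
$$2\langle A_n-A(v),u_n-v\rangle+\|\Sigma_n-\Sigma(v)\|_{\mathcal E}^2\le2(\rho_n+\rho(v))|u_n-v|^2+r_n.\tag{3.6}$$

*(c) For some $t_0>0$, $\liminf_n\mathbb P(\tau_n>t_0)>0$.*

*Proof.* Put $d_n=u_n-\bar u_n$. Before $\tau_n$ we have $|d_n|\le2R$ and $|P_nA_n|+\|\Sigma_n\|_{\mathcal E}^2+\rho_n\le C_n\varphi$. The Itô isometry gives $\mathbb E\int_0^{\tau_n}|d_n|^2dt\le C_n\delta$. By dominated convergence, we can choose $\delta$ so small that
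$$\mathbb E\int_0^{\tau_n}\big(\rho_n\|d_n\|_V+N(d_n)\big)dt\le1/n.$$
Itô's formula, (A3) and (3.2) now give
$$\mathbb E|u_n(t)|^2+\theta\,\mathbb E\int_0^{t\wedge\tau_n}N(\bar u_n)\,ds\le R_0^2+\mathbb E\int_0^{t\wedge\tau_0}\varphi\,ds+C/n.$$
This proves (a). It also proves (c), because $R_0<R$ and
$$\mathbb P(\tau_n\le t)\le\mathbb P(\tau_0\le t)+R^{-2}\mathbb E|u_n(t)|^2.$$
For (b), apply (3.3) to $(\bar u_n,v)$ and take
$$r_n=2|\langle A_n-A(v),d_n\rangle|+2(\rho_n+\rho(v))|d_n|^2.$$
Its integral tends to zero by (3.2), the choice of mesh, and dominated convergence. ∎

Define the weights
$$w_n(t)=1_{\{t\le\tau_n\}}\exp\Big(-2\int_0^t\rho_n\,ds\Big).$$
Along a subsequence, $w_n\to w$ weak-star in $L^\infty(\mu)$, $w_nu_n\rightharpoonup z$ in $\mathbb V$, and $w_n\Sigma_n\rightharpoonup S$ in $L^2(\mu;\mathcal E)$. Convexity gives $|z|\le Rw$. Parts (a) and (c) give $\int w\,d\mu>0$, so $\mu(w>c)>0$ for some $c>0$.

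By Mazur's lemma, $w$ is an a.e. limit of convex combinations of the $w_n$. Their upper limit is a predictable version of $w$ that is nonincreasing in $t$. Hence $\tau_*=\inf\{t>0:w(t)\le c\}$ is a stopping time with $\tau_*\le\tau_0$ and $\mathbb P(\tau_*>0)>0$.

From now on, replace $\tau_n$ by $\tau_n\wedge\tau_*$ and restrict $\mu$ to $(0,\tau_*]$. Then $w\ge c$ a.e., and we can define
$$u=z/w\in\mathbb V,\qquad\sigma=S/w\in L^2(\mu;\mathcal E).$$
We have $|u|\le R$ and
$$\int w_n\langle a,u_n-u\rangle\,d\mu\to0,\qquad\int w_n(g,\Sigma_n-\sigma)_{\mathcal E}\,d\mu\to0\tag{3.7}$$
for all $a\in\mathbb V^\sharp$ and $g\in L^2(\mu;\mathcal E)$. For $a\in L^1(\mu;H)$ this uses truncation and the bound $w_n|u_n-u|\le2R$.

### Step 2: Energy estimation

**Lemma 3.4.** *There are integers $k_j\ge j$ and $H_{k_j}$-valued processes*
$$y_j=P_ju_0+\int_0^\cdot b_j\,ds+\int_0^\cdot g_j\,dM,$$
*with $b_j\in L^2(\mu;H)$ and $P_{k_j}g_j=g_j$, such that*
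$$y_j\to u\text{ in }\mathbb V,\qquad g_j\to\sigma\text{ in }L^2(\mu;\mathcal E),\qquad\int(b_j,u-y_j)^-\,d\mu\to0.$$

*Proof.* Extend $u$ and $\sigma$ by zero to $[0,1]\times\Omega$, and fix $j$. Choose a predictable $g_j$ within $1/j$ of $\sigma$ that takes finitely many values, each with range in some $H_k$ and with bounded jump component. For $\varepsilon>0$ put
$$J_\varepsilon v(t)=\frac1\varepsilon\int_0^te^{-(t-s)/\varepsilon}v(s)\,ds,\qquad O_\varepsilon(t)=e^{-t/\varepsilon}P_ju_0+\int_0^te^{-(t-s)/\varepsilon}g_j\,dM.$$
The operators $J_\varepsilon$ are contractions on each $L^{\alpha_i}([0,1]\times\Omega;V_i)$ and converge strongly to the identity.

The process $O_\varepsilon$ lives in a fixed finite-dimensional space, and $\mathbb E\int_0^1|O_\varepsilon|^2dt\le C_j\varepsilon$. Its higher moments are bounded uniformly in $(t,\varepsilon)$, by the Burkholder and Kunita inequalities. Thus $O_\varepsilon\to0$ in $\mathbb V$.

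Fix $\varepsilon$ with $\|J_\varepsilon u+O_\varepsilon-u\|_{\mathbb V}\le1/j$. Then choose a predictable $v$, with finitely many values in $\bigcup_kH_k$, such that
$$\|J_\varepsilon(v-u)\|_{\mathbb V}\le1/j,\qquad\int|v-u|^2d\mu\le\varepsilon/j.$$
Set $y_j=J_\varepsilon v+O_\varepsilon$. Its drift is $b_j=(v-y_j)/\varepsilon$, and
$$(b_j,u-y_j)=\frac{|u-y_j|^2+(v-u,u-y_j)}{\varepsilon}\ge-\frac{|v-u|^2}{4\varepsilon}.\qquad∎$$

**Proposition 3.1.** *For every $\varepsilon>0$,*
$$\lim_{j\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\sup_{t\le\tau_n}|u_n(t)-y_j(t)|>\varepsilon\Big)=0.\tag{3.8}$$

*Proof.* For $n\ge k_j$ put
$$\gamma_j(t)=\exp\Big(-3\int_0^t\rho(y_j)\,ds\Big),\qquad X_{n,j}=\gamma_jw_n|u_n-y_j|^2\quad\text{on }[0,\tau_n].$$
Apply the finite-dimensional Itô formula, the bound $\|P_n\Sigma_n-g_j\|_{\mathcal E}\le\|\Sigma_n-g_j\|_{\mathcal E}$, and (3.6) with $v=y_j$. Since $\rho\ge1$, the drift of $X_{n,j}$ is at most $\gamma_jw_n$ times
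$$2\langle A(y_j)-b_j,u_n-y_j\rangle+\|\Sigma_n-g_j\|_{\mathcal E}^2-\|\Sigma_n-\Sigma(y_j)\|_{\mathcal E}^2-|u_n-y_j|^2+r_n.$$
The first three terms equal $\Lambda_{n,j}+q_j-\|\sigma-\Sigma(y_j)\|_{\mathcal E}^2$, where
$$\begin{aligned}\Lambda_{n,j}&=2\langle A(y_j)-b_j,u_n-u\rangle+2(\Sigma(y_j)-g_j,\Sigma_n-\sigma)_{\mathcal E},\\ q_j&=2\langle A(y_j)-b_j,u-y_j\rangle+\|\sigma-g_j\|_{\mathcal E}^2.\end{aligned}$$
Because $A$ vanishes outside the ball,
$$|\langle A(y_j),u-y_j\rangle|\le\rho(y_j)\big(|u-y_j|\wedge2r\big)+\sum_i\rho(y_j)^{1/\alpha_i'}\|u-y_j\|_i.$$
Moreover $\rho(y_j)\to\rho(u)$ in $L^1(\mu)$. Lemma 3.4 therefore gives
$$\varepsilon_j:=\mathbb E|u_0-P_ju_0|^2+\int q_j^+\,d\mu\to0.$$
By localization and Fatou's lemma, for every stopping time $\kappa\le\tau_n$,
$$\begin{aligned}\mathbb EX_{n,j}(\kappa)&+\mathbb E\int_0^\kappa\gamma_jw_n\big(|u_n-y_j|^2+\|\sigma-\Sigma(y_j)\|_{\mathcal E}^2\big)dt\\&\le\varepsilon_j+\mathbb E\int_0^\kappa\gamma_jw_n\Lambda_{n,j}\,dt+o(1).\end{aligned}\tag{3.9}$$
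Here $o(1)\to0$ as $n\to\infty$ with $j$ fixed, uniformly in $\kappa$. We use (3.9) twice.

*Convergence in measure.* Take $\kappa=\tau_n$. The integral on the right tends to zero by (3.7), since $\gamma_j$ does not depend on $n$. Hence
$$\limsup_n\int\gamma_jw_n|u_n-y_j|^2d\mu+\int\gamma_jw\|\sigma-\Sigma(y_j)\|_{\mathcal E}^2d\mu\le\varepsilon_j.$$
The functions $\gamma_j$ converge boundedly in measure to $\gamma=\exp(-3\int_0^\cdot\rho(u)ds)>0$. Before $\tau_n$ we have $|u_n-u|\le2R$, and so
$$|u_n-u|^2\le2|u_n-y_j|^2+2\big(|y_j-u|\wedge2R\big)^2.$$
Letting $j\to\infty$ gives $\int\gamma w_n|u_n-u|^2d\mu\to0$. We also obtain $\Sigma(y_j)\to\sigma$ in measure, and $\|\Sigma(y_j)\|_{\mathcal E}^2\le\rho(y_j)$ is uniformly integrable. Therefore
$$w_n|u_n-u|\to0\text{ in measure},\qquad\Sigma(y_j)-g_j\to0\text{ in }L^2(\mu;\mathcal E).\tag{3.10}$$

*Uniform convergence.* By (3.10), $\int w_n|\langle a,u_n-u\rangle|\,d\mu\to0$ for $a\in L^1(\mu;H)$. This extends to all $a\in\mathbb V^\sharp$, because $H$ is dense in each $V_i'$ and $w_n(u_n-u)$ is bounded in $\mathbb V$. Thus
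$$\limsup_n\int w_n|\Lambda_{n,j}|\,d\mu\le C\|\Sigma(y_j)-g_j\|_{L^2(\mu;\mathcal E)}.$$
Now (3.9) and (3.10) give $\lim_j\limsup_n\sup_\kappa\mathbb EX_{n,j}(\kappa)=0$. Taking first passage times for $\kappa$ proves (3.8) with $X_{n,j}$ in place of $|u_n-y_j|$.

Finally, $\gamma_jw_n$ is nonincreasing in time, and $\mathbb E[-\log(\gamma_jw_n)(\tau_n)]$ is bounded uniformly in $n,j$. Markov's inequality therefore removes the weight. ∎

### Step 3: Local existence

**Proposition 3.2.** *Along a subsequence, there is a stopping time $\tau\le\inf_n\tau_n$ with $\mathbb P(\tau>0)>0$ and the following properties. The process $u$ has an adapted càdlàg version on $[0,\tau]$, and $u_n$ and $y_j$ converge to it in probability, uniformly on $[0,\tau]$. On $(0,\tau]$, $u_n\rightharpoonup u$ in $\mathbb V$ and $\Sigma_n\rightharpoonup\sigma$ in $L^2(\mu;\mathcal E)$.*

*Proof.* The common interval is extracted as in Glatt-Holtz and Ziane [6]. By (3.8), after passing to a subsequence and relabelling,
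$$\mathbb P\Big(\sup_{t\le\tau_n\wedge\tau_{n+1}}|u_{n+1}-u_n|>2^{-n}\Big)\le2^{-n}.$$
Put $d=(R-R_0)/2$, choose $n_0$ with $2^{1-n_0}<d\wedge\mathbb P(\tau_*>0)$, and discard the earlier terms. Set
$$\tau=\inf_{n\ge n_0}\tau_n,\qquad\kappa=\tau_*\wedge\inf\{t:|u_{n_0}(t)|\ge R_0+d\}.$$
Then $\kappa>0$ on $\{\tau_*>0\}$. Outside the exceptional events above, induction gives $\tau_n\ge\kappa$ for all $n\ge n_0$. Indeed, at a first failure $\tau_{n+1}<\kappa$ we would have
$$R\le|u_{n+1}(\tau_{n+1})|\le R_0+d+2^{1-n_0}<R.$$
Hence $\mathbb P(\tau>0)>0$.

By the Borel–Cantelli lemma, $u_n$ converges a.s. uniformly on $[0,\tau]$. By (3.8), $y_j$ converges uniformly in probability to the same limit, which is therefore a version of $u$. The weak convergence of $u_n$ follows from (3.5).

Let $\hat\sigma$ be a weak limit point of $\Sigma_n$ on $(0,\tau]$. Fix a basis vector $e$, and put $Z=(u_n-u_l,e)$ for large $n,l$. Then
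$$[Z]_\tau=Z(\tau)^2-2\int_0^\tau Z(t-)\,dZ(t).$$
As $n,l\to\infty$, $\sup_{t\le\tau}|Z|\to0$. By (3.5), the variation of the drift of $Z$ and the predictable bracket of its martingale part are bounded in $L^1(\Omega)$. It follows that $[Z]_\tau\to0$ in probability. Since $\mathbb E[Z]_\tau$ is bounded, $\mathbb E[Z]_\tau^{1/2}\to0$. Davis' inequality gives
$$\mathbb E\Big|\Big(\int_0^\tau w_n(\Sigma_n-\Sigma_l)\,dM,e\Big)\Big|\le C\,\mathbb E[Z]_\tau^{1/2}\to0.$$
Take weak limits, first in $l$ and then in $n$. We obtain $\int_0^\tau w(\sigma-\hat\sigma)\,dM=0$, so $\hat\sigma=\sigma$ by the Itô isometry. ∎

**Proposition 3.3.** *The process $u$ solves (2.1) on $[0,\tau]$.*

*Proof.* Choose $j=j(n)\to\infty$ so slowly that $k_j\le n$ and $\mathbb E\int_0^\tau|b_j||u_n-u|\,dt\to0$. Then choose $\delta_n\to0$ so that
$$\kappa_n=\tau\wedge\inf\{t:|u_n-u|+|y_{j(n)}-u|>\delta_n\}$$
satisfies $\mathbb P(\kappa_n<\tau)\to0$. Itô's formula for $|u_n-y_j|^2$, now without weights, gives
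$$0\le\mathbb E|u_0-P_ju_0|^2+\mathbb E\int_0^{\kappa_n}\big(2\langle A_n-b_j,u_n-y_j\rangle+\|\Sigma_n-g_j\|_{\mathcal E}^2\big)dt.$$
The term containing $b_j$ is at most $o(1)$, by Lemma 3.4 and the choice of $j(n)$. By (3.2) and (3.5), replacing $(y_j,g_j)$ by $(u,\sigma)$ in the other terms costs at most
$$C\big(\delta_n+\|y_j-u\|_{\mathbb V}+\|g_j-\sigma\|_{L^2(\mu;\mathcal E)}\big).$$
Thus
$$\liminf_n\mathbb E\int_0^{\kappa_n}\big(2\langle A_n,u_n-u\rangle+\|\Sigma_n-\sigma\|_{\mathcal E}^2\big)dt\ge0.\tag{3.11}$$

Let $e$ be a basis vector, let $\beta$ be predictable with $|\beta|\le1$, and put $v=u+\lambda\beta e$ with $|\lambda|\le r-R$. Integrate (3.6) over $(0,\kappa_n]$ and take expectations. The right side is at most $C(\delta_n+|\lambda|)^2+o(1)$, with $C$ independent of $n$ and $\lambda$. The integrand on the left equals
$$\begin{aligned}&2\langle A_n,u_n-u\rangle+\|\Sigma_n-\sigma\|_{\mathcal E}^2\\&\quad-2\langle A(v),u_n-u\rangle+2(\Sigma_n-\sigma,\sigma-\Sigma(v))_{\mathcal E}\\&\quad+\|\sigma-\Sigma(v)\|_{\mathcal E}^2+2\lambda\beta\langle A(v)-A_n,e\rangle.\end{aligned}$$
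The first line is controlled by (3.11). The integral of the second tends to zero by Proposition 3.2. Therefore
$$\mathbb E\int_0^\tau\|\sigma-\Sigma(v)\|_{\mathcal E}^2dt+\limsup_n\Big(2\lambda\,\mathbb E\int_0^{\kappa_n}\beta\langle A(v)-A_n,e\rangle\,dt\Big)\le C\lambda^2.$$
Taking $\lambda=0$ gives $\sigma=\Sigma(u)$ on $(0,\tau]$. Next drop the first term, divide by $|\lambda|$, and let $\lambda\to0$ from both sides. By (A1), (A4) and dominated convergence,
$$1_{(0,\kappa_n]}\langle A_n,e\rangle\rightharpoonup1_{(0,\tau]}\langle A(u),e\rangle\quad\text{weakly in }L^1(\mu).$$

Test (3.4) with $e$ at time $t\wedge\kappa_n$. The left side converges in probability to $(u(t\wedge\tau),e)$. The right side converges weakly in $L^1(\Omega)$ to the corresponding expression for (2.1). The two limits agree, and density and right-continuity give the equation. Since $|u|\le R$ before $\tau$, the modification of the coefficients has no effect. ∎

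### Step 4: Continuation

*Proof of Theorem 2.1.*

*Uniqueness.* Let $u,u'$ be solutions on $[0,\tau]$. Let $\beta$ be the positive part of the left side of (A2) at $(u,u')$, divided by $|u-u'|^2$, with $0/0=0$.

For a.e. $\omega$, the closure of the two paths is compact. Its finite cover by interiors of our admissible balls has a Lebesgue number $d>0$. We bound $\beta$ by (A2) when $|u-u'|<d$, and by Lemma 3.1 otherwise. This gives $\int_0^\tau\beta\,dt<\infty$. By Lemma 3.2, $e^{-\int_0^t\beta\,ds}|u-u'|^2$ is a nonnegative local supermartingale starting from zero. Hence $u=u'$.

*The maximal solution.* Let $\mathcal T$ be the set of bounded stopping times up to which a solution exists. It contains $0$, and by uniqueness it is closed under maxima. Put $\zeta=\operatorname{ess\,sup}\mathcal T$, and take $\zeta_k\in\mathcal T$ increasing to $\zeta$. We claim that
$$\tau<\zeta\quad\text{a.s., for every }\tau\in\mathcal T.\tag{3.12}$$
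Otherwise there are an admissible ball, with centre $x$ and radius $r$, and $R_0<r$ such that
$$F=\{\tau=\zeta,\ |u(\tau)-x|\le R_0\}\in\mathcal F_\tau$$
has positive probability. Apply Steps 1–3 under $\mathbb P(\cdot\,|F)$, with filtration $(\mathcal F_{\tau+t})$, shifted noises and coefficients, and initial value $u(\tau)$. This extends the solution beyond $\zeta$ with positive probability, a contradiction.

*Behaviour at $\zeta$.* Fix an admissible ball $\mathbb B$, with centre $x$ and radius $r$, and integers $k,L$. Define the bounded stopping time
$$\kappa=\zeta\wedge\inf\Big\{t\in[\zeta_k,\zeta):u(t)\notin\mathbb B\text{ or }\int_0^t\varphi\,ds\ge L\Big\}.$$
Lemma 3.2 for $u-x$, together with (A3), gives $\theta\,\mathbb E\int_{\zeta_k}^\kappa N(u)\,dt\le r^2+L$. Thus $N(u)$ and the quantities in (3.1) are a.s. integrable up to $\kappa$. In particular, $Z=\int_0^{\cdot\wedge\kappa}\Sigma(u)\,dM$ is well defined and càdlàg.

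On $\{\kappa=\zeta\}$ the path of $u$ is bounded, so Lemma 3.2 shows that $|u(t)|^2$ converges as $t\uparrow\zeta$. Since $N(u)$ is integrable, there is a sequence $s\uparrow\zeta$ with $u(s)\in V$ and $(\zeta-s)N(u(s))\to0$. For $s<t<\zeta$,
$$|u(t)-u(s)|^2=|u(t)|^2-|u(s)|^2-2\int_s^t\langle A(u(l)),u(s)\rangle\,dl-2(Z(t)-Z(s),u(s)).$$
By (3.1) and Hölder's inequality, the right side tends to zero along this sequence, uniformly in $t$. Hence $u(\zeta-)$ exists in $H$.

The process $Z$ does not jump at $\zeta$, because $Z(\zeta_l)\to Z(\kappa)$ in probability. Setting $u(\zeta)=u(\zeta-)$ on $\{\kappa=\zeta\}$ therefore shows that $\kappa\in\mathcal T$. By (3.12), $\mathbb P(\kappa=\zeta)=0$.

Since $k,L$ are arbitrary, a.s. on $\{\zeta<\infty\}$ the path does not stay in $\mathbb B$ on any interval $[s,\zeta)$. Applied to the countable cover, this proves (i). Applied to the balls centred at $0$, it proves the first assertion of (ii).

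*Global existence.* By (2.2) and Lemma 3.2,
$$e^{-\int_0^t\varphi_2}|u(t)|^2+\int_0^te^{-\int_0^s\varphi_2}\big(\theta_0N(u)-\varphi_1\big)ds$$
is a local supermartingale on each $[0,\zeta_k]$. Restrict to $\{|u_0|\le L\}$, and stop when $\int_0^t(\varphi_1+\varphi_2)ds$ reaches $L$ or $|u|$ exceeds $R$. This gives
$$\mathbb P\Big(\sup_{t\le T,\,t<\zeta}|u(t)|>R\Big)\le\mathbb P(|u_0|>L)+\mathbb P\Big(\int_0^T(\varphi_1+\varphi_2)ds\ge L\Big)+\frac{e^L(L^2+L)}{R^2}.\tag{3.13}$$
Letting $R\to\infty$ and then $L\to\infty$ shows that the supremum is finite, so $\zeta=\infty$. Localization and Fatou's lemma give (2.3).

*Continuous dependence.* Let $u_0^n\to u_0$ in probability, with corresponding solutions $u^n$. Take $\varphi$ and $\rho$ for the ball of radius $R$ centred at $0$. Stop when $|u^n|\vee|u|$ exceeds $R$ or $\int_0^t\varphi\,ds$ reaches $L$.

Up to this time, (A3) bounds $\mathbb E\int(\rho(u^n)+\rho(u))\,dt$ uniformly in $n$. By (A2), the stopped process
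$$\exp\Big(-\int_0^t(\rho(u^n)+\rho(u))\,ds\Big)|u^n(t)-u(t)|^2$$
is a nonnegative local supermartingale whose initial value tends to zero in probability. Hence $u^n-u\to0$ in probability, uniformly up to the stopping time. By (3.13), the probability of stopping before $T$ is uniformly small when $R$, and then $L$, is large. ∎

## 4. Proof of Theorem 2.2

*Proof of (i).* Put $A(v)=-\mathcal Av-B(v,v)+f$. Then (A1) is clear. Condition 2.2 gives $\|B(v,v)\|_{V'}\le C|v|\|v\|$, and hence (A4). It also gives
$$|\langle B(u,u)-B(v,v),u-v\rangle|=|\langle B(u-v,v),u-v\rangle|\le\varepsilon\|u-v\|^2+C_\varepsilon\|v\|^2|u-v|^2.$$
Since $\ell_R<2$ and $\langle B(v,v),v\rangle=0$, (2.4) implies (A2) and (A3) on every ball centred at $0$. Inequality (2.5) is (2.2) with $\theta_0=0$. Thus Theorem 2.1(ii) applies.

Now assume (H1)–(H2) with $L_2<2$. Since $\|\Sigma(0)\|_{\mathcal E}^2\le L_3$,
$$\|\Sigma(v)\|_{\mathcal E}^2\le C_\varepsilon(1+|v|^2)+(1+\varepsilon)L_2\|v\|^2.$$
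For small $\varepsilon$ this gives (2.4) and (2.5). It also gives (2.2) with $\theta_0>0$, constant $\varphi_2$, and $\varphi_1=C(1+\|f\|_{V'}^2)$. ∎

*Proof of (ii).* We arrange that the noise cancels the dissipation of a wave packet arriving from infinite frequency at time $0$.

*The system.* Regard $H=\mathbb R\times L^2(\mathbb R,d\xi;\mathbb C)$ as a real Hilbert space. For $u=(a,b)$ and $u'=(a',b')$, put
$$\mathcal Au=\big(a,(1+\xi^2)b\big),\qquad B(u,u')=\Big(\operatorname{Re}\int\xi\,b\,\overline{b'}\,d\xi,\ -a'\xi b\Big).$$
Then
$$\langle B(u,u'),u''\rangle=a''\operatorname{Re}\int\xi b\overline{b'}\,d\xi-a'\operatorname{Re}\int\xi b\overline{b''}\,d\xi.$$
This is antisymmetric in $(u',u'')$. With $Q=\operatorname{dom}\mathcal A^{1/4}$, it is bounded by $2|u|_Q\|u'\||u''|_Q$. Hence Condition 2.2 holds. Below we identify $b$ with $(0,b)$.

*The profile.* For $c>0$ and $0<t\le T$, set
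$$\xi_t=\frac1t+\frac12,\qquad\psi(t,\xi)=c\,t^{5/4}e^{t/2}e^{-t(\xi-\xi_t)^2},\qquad\lambda(t)=1+\xi_t^2+\frac1{4t}.$$
The function $\psi(t)^2/|\psi(t)|^2$ is the Gaussian density with mean $\xi_t$ and variance $1/(4t)$. Direct computation gives
$$|\psi(t)|^2=c^2\sqrt{\pi/2}\;t^2e^t,\qquad\|\psi\|^2=\lambda|\psi|^2,\qquad\partial_t\psi=\big(-(1+\xi^2)+\xi+\lambda\big)\psi.\tag{4.1}$$
Thus $\psi(t)\to0$ in $H$ as $t\downarrow0$, and $\|\psi\|$ is bounded. Choose $c$ so that $2\|\psi\|^2\le L_3$ on $(0,T]$. Set
$$u_0=(1,0),\qquad f(t)=\big(1+\xi_t|\psi(t)|^2,\,0\big).$$
The force $f$ extends continuously to $t=0$.

*The noise.* Let $\Pi$ be the metric projection of $\mathbb C$ onto the closed unit disc, and put
$$p_t(u)=\Pi\Big(\|\psi(t)\|^{-2}\int(1+\xi^2)\,b(\xi)\,\psi(t,\xi)\,d\xi\Big).$$
This is defined for all $u\in H$, and
$$|p_t(u)|\le1,\qquad|p_t(u)-p_t(u')|\le\|u-u'\|/\|\psi(t)\|.$$
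Take $K=\mathbb R$, and $\mathcal Z=(0,\infty)$ with Lebesgue measure. Use one of the coefficients
$$\Psi(t,u)=i\sqrt{2\lambda(t)}\,p_t(u)\psi(t),\qquad G(t,u,z)=-2p_t(u)\psi(t)1_{\{z\le\lambda(t)/2\}},$$
and set the other to zero. Both are set to zero at $t=0$. In either case, (4.1) gives
$$\|\Sigma(u)-\Sigma(u')\|_{\mathcal E}^2=2\|\psi\|^2|p_t(u)-p_t(u')|^2\le2\|u-u'\|^2,\qquad\|\Sigma(u)\|_{\mathcal E}^2\le L_3.$$

*Two solutions.* The first solution is $(a,0)$, where $\dot a+a=1+\xi_t|\psi(t)|^2$ and $a(0)=1$.

For the second we use an independent uniform phase, a device familiar from Tsirelson's example [17]. Let $\vartheta$ be uniform on the unit circle and independent of the noises. For $0<t\le T$, define in the two cases
$$\chi(t)=\vartheta\exp\Big(-i\int_t^T\sqrt{2\lambda}\,dW\Big),\qquad\chi(t)=\vartheta\,(-1)^{\eta\{(s,z):\,t<s\le T,\ z\le\lambda(s)/2\}}.$$
For each $t$, $\chi(t)$ is independent of the noises. For $s\le t$, $\chi(s)$ is a function of $\chi(t)$ and the noises up to time $t$. Hence $W$ and $\eta$ remain a Wiener process and a Poisson random measure for the usual augmentation of the filtration generated by $(W,\eta,\chi)$.

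On $(0,T]$ we have, respectively,
$$d\chi=-\lambda\chi\,dt+i\sqrt{2\lambda}\,\chi\,dW,\qquad d\chi=-\lambda\chi\,dt-2\chi(t-)\int_0^{\lambda(t)/2}\tilde\eta(dz,dt).$$
Put $u(t)=(1,\chi(t)\psi(t))$ for $t>0$, and $u(0)=u_0$. Then $p_t(u(t-))=\chi(t-)$, and (4.1) yields
$$d(\chi\psi)=\big(-(1+\xi^2)+\xi\big)\chi\psi\,dt+\Sigma(t,u(t-))\,dM.$$
This is the second component of (1.1). The first component holds because $|\chi|=1$ and $\int\xi\psi^2d\xi=\xi_t|\psi|^2$.

The process $u$ is bounded in $V$ and tends to $u_0$ in $H$ as $t\downarrow0$. We may therefore let the lower limit of integration tend to zero, and $u$ is a solution on $[0,T]$. Its second component has norm $|\psi(t)|>0$ for $t>0$, while that of the first solution vanishes. The two solutions have different laws. ∎

## References

1. A. Agresti, M. Veraar, The critical variational setting for stochastic evolution equations, *Probab. Theory Related Fields* 188 (2024).
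2. S. Bechtel, F. Germ, M. Veraar, An extended variational setting for critical SPDEs with Lévy noise, arXiv:2412.17420.
3. Z. Brzeźniak, W. Liu, J. Zhu, Strong solutions for SPDE with locally monotone coefficients driven by Lévy noise, *Nonlinear Anal. Real World Appl.* 17 (2014).
4. I. Chueshov, A. Millet, Stochastic 2D hydrodynamical type systems: well posedness and large deviations, *Appl. Math. Optim.* 61 (2010).
5. S. Geiss, B. Gess, Non-local to local limit for stochastic conservation laws, arXiv:2610.36099.
6. N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier–Stokes system, *Adv. Differential Equations* 14 (2009).
7. I. Gyöngy, On stochastic equations with respect to semimartingales III, *Stochastics* 7 (1982).
8. I. Gyöngy, D. Šiška, Itô formula for processes taking values in intersection of finitely many Banach spaces, *Stoch. PDE Anal. Comput.* 5 (2017).
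9. N. V. Krylov, A simple proof of the existence of a solution of Itô's equation with monotone coefficients, *Theory Probab. Appl.* 35 (1990).
10. N. V. Krylov, B. L. Rozovskii, Stochastic evolution equations, *J. Soviet Math.* 16 (1981).
11. A. Kumar, M. T. Mohan, Well-posedness of a class of stochastic partial differential equations with fully monotone coefficients perturbed by Lévy noise, arXiv:2209.06657.
12. R. Landes, On the existence of weak solutions for quasilinear parabolic initial-boundary value problems, *Proc. Roy. Soc. Edinburgh Sect. A* 89 (1981).
13. W. Liu, M. Röckner, SPDE in Hilbert space with locally monotone coefficients, *J. Funct. Anal.* 259 (2010).
14. X. Peng, J. Yang, J. Zhai, Well-posedness of stochastic 2D hydrodynamics type systems with multiplicative Lévy noises, *Electron. J. Probab.* 27 (2022).
15. M. Röckner, S. Shang, T. Zhang, Well-posedness of stochastic partial differential equations with fully local monotone coefficients, *Math. Ann.* 390 (2024); arXiv:2206.01107.
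16. B. Schmalfuß, Qualitative properties for the stochastic Navier–Stokes equation, *Nonlinear Anal.* 28 (1997).
17. B. S. Tsirelson, An example of a stochastic differential equation having no strong solution, *Theory Probab. Appl.* 20 (1975).
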